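\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts,dsfont}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathds{E}}
\newcommand{\bP}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bk}{\mathfrak{B}}
\newcommand{\SB}{\mathfrak{SB}_0}
\newcommand{\bnu}{\overline{\nu}}
\newcommand{\Lip}{\operatorname{Lip}}
\allowdisplaybreaks

\begin{document}

\title[Coupled non-local equations for arbitrary subordinators]{Arbitrary subordinators and optimal initial data\\ for space-time coupled non-local equations}
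\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the coupled non-local equation governing a Feller process, with semigroup $(P_t)_{t\ge0}$, time-changed by the undershooting of an independent subordinator. Ascione, Scalas, Toaldo and Torricelli proved its pointwise well-posedness for a class of special subordinators and for data $u$ in the domain of the generator. We prove it for every strictly increasing subordinator and every $u$ with $\|P_ru-u\|=O(\sqrt r)$. This condition is optimal: existence fails for each concave modulus of continuity that is not $O(\sqrt r)$. All continuous data vanishing at infinity are allowed if the subordinator has a drift, if it is special and the non-local integral is improper, or if the operator is read as a pointwise generator. As an application, we solve the coupled Black--Scholes equation for all these subordinators and all Lipschitz payoffs.
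\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous time random walk (CTRW) alternates waiting periods and jumps, and its scaling limits are standard models of anomalous diffusion \cite{MK}. Such a limit is a Markov process run with the inverse $L$ of a strictly increasing process $S$, see \cite{MS}. If waits and jumps are independent, expectations solve an equation in which a non-local time derivative equals a spatial generator. This is known for all subordinators $S$ with infinite L\'evy measure \cite{Chen}. If each jump depends on the preceding wait, the two variables no longer separate. Governing equations for this \emph{coupled} case were obtained through Fourier--Laplace transforms in \cite{BMS,JKMS}, and for auxiliary functionals of the process in \cite{BS}.

A pointwise theory was developed by Ascione, Scalas, Toaldo and Torricelli \cite{ASTT}. Let $M$ be a Feller process with semigroup $(P_t)_{t\ge0}$ and generator $G$. Let $S$ be an independent subordinator with Laplace exponent $\phi$ and L\'evy measure $\nu$, and let $H(t)=S(L(t)-)$ be its undershooting. Their main result \cite[Theorem 5.2]{ASTT} is that $q(t,x)=\E^x[u(M(H(t)))]$ is the only solution, vanishing at infinity, of
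\begin{equation}\label{eq:intro}
\phi(\partial_t-G)q(t,x)=\nu(t,\infty)\,u(x),\qquad q(0,x)=u(x).
\end{equation}
They assume that $S$ has no drift, that $\phi$ is a special Bernstein function, that the potential density $u^\phi$ satisfies $\int_0^1|\log t|\,u^\phi(t)\,dt<\infty$, that $S(t)$ has a density, and that $u\in{\sf Dom}(G)$. In \cite[Theorem 6.11]{ASTT} they also solve a Black--Scholes version of \eqref{eq:intro} for the call option, when $\phi(\lambda)=\lambda^\alpha$ and $\alpha>1/2$. Bio\v{c}i\'c and Toaldo \cite{BT} later identified the governing operators of general CTRW limits by means of harmonic problems, recovered \eqref{eq:intro} in this way, and established well-posedness for the overshooting. The notes \cite{BT2} survey the field. To our knowledge, \cite{ASTT} remains the strongest well-posedness result for the undershooting.

It is natural to ask whether \eqref{eq:intro} is well posed for every strictly increasing subordinator and every $u\in C_0(E)$. We show that all the assumptions on the subordinator can be dropped, but that some regularity of $u$ is then necessary, and we find the exact amount. The equation has a pointwise solution for all subordinators and all Feller processes as soon as
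\begin{equation}\label{eq:holder}
\|P_ru-u\|=O(\sqrt r)\qquad\text{as }r\downarrow0,
\end{equation}
and no larger modulus of continuity has this property. Elements of ${\sf Dom}(G)$ satisfy \eqref{eq:holder} with $r$ in place of $\sqrt r$. For Brownian motion, all Lipschitz functions satisfy \eqref{eq:holder}.

The proof reduces \eqref{eq:intro} to the pointwise inversion of the potential operator of $S$ by a derivative of Marchaud type. For power kernels this is a classical problem \cite[Section 6]{SKM}, and for Sonine kernels it was studied in $L^p$ by Samko and Cardoso \cite{SC}. We borrow their device of rewriting a truncated derivative as an approximate identity when $\phi$ is special. For general $\phi$ no monotone potential density is available. We then use the lower bound of the variance of a Poisson functional by its first chaos (see \cite{LP}) for the large jumps, Bernstein's inequality for the small ones, and the classical approximation by band-limited functions to combine the two. From \cite{ASTT} we take the form of the operator and the idea of proving uniqueness by a maximum principle.

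\subsection*{Structure of the article and summary of the results}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and collects standard facts on subordinators.
\item Section \ref{sec:op} gives three readings of the operator and a maximum principle valid for all of them.
\item Section \ref{sec:under} reduces the equation to an identity in one real variable.
\item Section \ref{sec:main} contains the first main result, Theorem \ref{thm:main1}, on existence and uniqueness. The regularity estimates come first, and the proof is completed in Subsection \ref{sec:proof}.
\item Section \ref{sec:sharp} contains the second main result, Theorem \ref{thm:main2}. It shows that \eqref{eq:holder} is optimal, and that absolute convergence for all data is impossible without a drift.
\item Section \ref{sec:BS} solves the coupled Black--Scholes equation, in particular for all $\alpha\in(0,1)$.
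\item The appendix shows that our equation coincides with \eqref{eq:intro} when $\phi$ is special.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Feller semigroups and moduli}
Throughout, $\R^+=(0,\infty)$, $\R_0^+=[0,\infty)$, and $\|\cdot\|$ is the supremum norm. The state space $E$ is locally compact, separable and Hausdorff. The Feller process $M$ has semigroup $(P_t)_{t\ge0}$ on $C_0(E)$ and generator $G$. We write $P_sF(t,x)$ for $(P_sF(t,\cdot))(x)$.

A \emph{modulus} is a continuous non-decreasing function $\omega:\R_0^+\to\R_0^+$ with $\omega(0)=0$. A function $g$ of a real variable \emph{has modulus} $\omega$ if $|g(r)-g(r')|\le\omega(|r-r'|)$ for all $r,r'$. For a measure $\mu$ on $\R_0^+$ we set $\mu*g(r)=\int g(r-y)\mu(dy)$.

\subsection{Bernstein functions and potential measures}
Let $\Bk_\infty$ be the set of Bernstein functions
\[
\phi(\lambda)=b\lambda+\int_{\R^+}(1-e^{-\lambda s})\nu(ds),\qquad b\ge0,\quad \int_{\R^+}(1\wedge s)\nu(ds)<\infty,
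\]
such that $b>0$ or $\nu(\R^+)=\infty$. These are exactly the Laplace exponents of strictly increasing subordinators. As in \cite{ASTT}, $\Bk_0$ is the subset where $b=0$. The set $\SB$ consists of the special functions in $\Bk_0$, that is, those for which $\lambda/\phi(\lambda)$ is again a Bernstein function.

From now on $\phi\in\Bk_\infty$, and $S$ is a subordinator with exponent $\phi$, started at $0$ and independent of $M$. We put
\[
\bnu(r)=\nu(r,\infty),\qquad \kappa(ds)=b\delta_0(ds)+s\,\nu(ds),\qquad J(r)=\kappa[0,r],
\]
\[
U(dy)=\int_0^\infty\bP(S(\tau)\in dy)\,d\tau,\qquad R(dy)=\int_0^\infty e^{-\tau}\bP(S(\tau)\in dy)\,d\tau .
\]
The measures $U$ and $R$ have no atoms, and $R$ is a probability. We write $U(r)=U[0,r]$, with $U(r)=0$ for $r\le0$. The Markov property gives $U(r+s)-U(r)\le U(s)$. The Laplace transforms of $\kappa$, $U$ and $R$ are $\phi'$, $1/\phi$ and $1/(1+\phi)$, so that
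\begin{equation}\label{eq:conv}
U=R+R*U,\qquad y\,U(dy)=U*\kappa*U,\qquad y\,\bP(S(\tau)\in dy)=\tau\,\kappa*\bP(S(\tau)\in\cdot).
\end{equation}
Since $U(r)\le e/\phi(1/r)$ and $\phi(1/r)\ge J(r)/(2r)$, we also have
\begin{equation}\label{eq:UJ}
U(r)J(r)\le2er,\qquad r>0.
\end{equation}
If $\phi\in\SB$, then $U$ has a non-increasing density $u^\phi$ on $\R^+$ \cite[Theorem 10.3]{SSV}.

By \cite[Corollary 8.9]{Sato}, $\tau^{-1}\E[\varphi(S(\tau))]\to\int\varphi\,d\nu$ as $\tau\downarrow0$ whenever $\varphi$ is bounded, continuous and zero near the origin. For $t>0$ this gives $\limsup\tau^{-1}\bP(S(\tau)\ge t)\le\nu[t,\infty)$. On the other hand, $\bP(S(\tau)\ge t)\ge1-e^{-\tau\nu[t,\infty)}$. Hence, for every bounded continuous $\varphi$ on $[t,\infty)$,
\begin{equation}\label{eq:small}
\lim_{\tau\downarrow0}\frac1\tau\,\E[\varphi(S(\tau));\,S(\tau)\ge t]=\int_{[t,\infty)}\varphi\,d\nu .
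\end{equation}

\section{The non-local operator and its solutions}\label{sec:op}

For a bounded Borel function $V:\R_0^+\to\R$ consider the following expressions, whenever they exist:
\begin{align*}
\ell_{\rm cl}(V)&=b\lim_{s\downarrow0}\frac{V(0)-V(s)}{s}+\int_{\R^+}(V(0)-V(s))\nu(ds),\\
\ell_{\rm imp}(V)&=b\lim_{s\downarrow0}\frac{V(0)-V(s)}{s}+\lim_{\varepsilon\downarrow0}\int_{(\varepsilon,\infty)}(V(0)-V(s))\nu(ds),\\
\ell_{\rm gen}(V)&=\lim_{\tau\downarrow0}\frac{V(0)-\E[V(S(\tau))]}{\tau}.
\end{align*}
The integral in $\ell_{\rm cl}$ is required to converge absolutely. The terms containing $b$ are omitted if $b=0$. Each of the three functionals $\ell$ is linear, and $\ell(V_1)\ge\ell(V_2)$ if $V_1\le V_2$ and $V_1(0)=V_2(0)$. By \eqref{eq:small}, all three satisfy
\begin{equation}\label{eq:test}
\ell(\one_{[0,t)})=\nu[t,\infty),\qquad \ell\big(s\mapsto e^{-s}\one_{[0,t)}(s)\big)=\phi(1)+\int_{[t,\infty)}e^{-s}\nu(ds).
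\end{equation}

\begin{defin}\label{def:sol}
For $F:\R_0^+\times E\to\R$, $t>0$ and $x\in E$, set
\[
\phi(\partial_t-G)F(t,x)=\ell(V),\qquad\text{where }V(s)=P_sF(t-s,x)\one_{[0,t)}(s).
\]
A continuous function $F$ is a \emph{classical}, \emph{improper} or \emph{generalized} solution of
\begin{equation}\label{eq:eq}
\begin{cases}
\phi(\partial_t-G)F(t,x)=\nu[t,\infty)F(0,x),& t>0,\ x\in E,\\
F(0,x)=u(x),& x\in E,
\end{cases}
\end{equation}
if \eqref{eq:eq} holds at every point with $\ell=\ell_{\rm cl}$, $\ell_{\rm imp}$ or $\ell_{\rm gen}$, respectively.
\end{defin}

Classical solutions are the solutions of \cite[Definition 3.6]{ASTT}, and they are also improper solutions. In the generalized reading, $-\phi(\partial_t-G)$ is the pointwise generator of the subordinated space-time process, in the spirit of \cite{BT}.

\begin{rmk}
In \cite{ASTT} the indicator is $\one_{[0,t]}$ and the tail is $\bnu(t)$. The two conventions agree unless $t$ is an atom of $\nu$, and $\nu$ has no atoms if $\phi\in\SB$ (Lemma \ref{lem:atoms}). At an atom the change is forced: with the convention of \cite{ASTT}, a classical solution of \eqref{eq:eq} leaves the remainder $\nu(\{t\})(u-P_tu)$.
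\end{rmk}

The next statement is a weighted variant of the maximum principle in \cite[Proposition 3.5]{ASTT}. It uses only that the $P_s$ are positive kernels, measurable in $s$.

\begin{prop}\label{prop:max}
Let $T>0$, $c\ge0$, and let $\psi:E\to\R^+$ be continuous with $P_s\psi\le e^{cs}\psi$ for all $s\ge0$. Let $F$ solve \eqref{eq:eq} in one of the three senses, and suppose that $F/\psi$ vanishes at infinity uniformly for $t\in[0,T]$. Then
\[
|F(t,x)|\le e^{(c+1)t}\psi(x)\|u/\psi\|,\qquad t\in[0,T],\ x\in E.
\]
\end{prop}
\begin{proof}
Suppose not. After a change of sign, $e^{-(c+1)t}F(t,x)/\psi(x)$ attains on $[0,T]\times E$ a maximum $m>\|u/\psi\|$, at a point $(t,x)$ with $t>0$. Let $V$ be as in Definition \ref{def:sol}. Then $V(0)=F(t,x)>|u(x)|$, and for $s<t$
\[
V(s)\le me^{(c+1)(t-s)}P_s\psi(x)\le e^{-s}V(0).
\]
Let $\beta$ be the second quantity in \eqref{eq:test}. It is positive and at least $\nu[t,\infty)$. Hence $\ell(V)\ge\beta V(0)>\nu[t,\infty)u(x)$, which contradicts \eqref{eq:eq}.
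\end{proof}

\section{The undershooting and a reduction to one variable}\label{sec:under}

Let $L(t)=\inf\{\tau:S(\tau)>t\}$ and $H(t)=S(L(t)-)$, with $H(0)=0$. The process $L$ is continuous and $\E[L(t)]=U(t)$. We use the following facts from \cite[Chapter III, Proposition 2, Theorems 4 and 5]{Bertoin}. For each $t>0$, almost surely either $H(t)<t<S(L(t))$ or $H(t)=t=S(L(t))$, and
\begin{equation}\label{eq:law}
\bP(H(t)\in dy)=\bnu(t-y)U(dy)\qquad\text{on }[0,t).
\end{equation}
If $b=0$, then $\bP(H(t)=t)=0$. If $b>0$, then $U$ has a continuous density $u^\phi$ on $\R^+$ and $\bP(H(t)=t)=bu^\phi(t)$.

Summing these probabilities and using Tonelli's theorem, we get
\begin{equation}\label{eq:sonine}
bu^\phi(t)+\int_{\R^+}(U(t)-U(t-s))\nu(ds)=1,\qquad t>0,
\end{equation}
where the first term is absent if $b=0$. In particular,
\begin{equation}\label{eq:Unu}
U(t)\,\nu[t,\infty)\le1 .
\end{equation}

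For each fixed $t\ge0$, the process $H$ is almost surely continuous at $t$. Indeed, in the first alternative above $H$ is constant near $t$, in the second $S$ is continuous at $L(t)$, and at the origin we have $H(r)\le r$. Therefore, for $u\in C_0(E)$, the function
\begin{equation}\label{eq:q}
q(t,x)=\E^x[u(M(H(t)))]=\E[P_{H(t)}u(x)]
\end{equation}
defines a continuous map $t\mapsto q(t,\cdot)\in C_0(E)$. It follows that $q$ is jointly continuous and vanishes at infinity locally uniformly in $t$.

For a function $v$ on $(-\infty,t]$ write $Dv(t)=\ell(s\mapsto v(t-s))$, in any of the three senses. Given $t>0$ and $f\in C[0,t]$, define
\[
v(r)=v_f(r)=\E[f(r-H(r))]\quad\text{for }0<r\le t,\qquad v(r)=0\quad\text{for }r\le0 .
\]
If we fix $(t,x)$ and choose $f(r)=P_{t-r}u(x)$, the semigroup property gives $P_sq(t-s,x)\one_{[0,t)}(s)=v(t-s)$. Thus the equation for $q$ at $(t,x)$ is precisely the identity
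\begin{equation}\label{eq:scalar}
Dv(t)=\nu[t,\infty)f(t).
\end{equation}

For constant $f$, this identity holds in all three senses by \eqref{eq:test}, so we are free to subtract a constant from $f$. We call $f$ \emph{normalized} if $f(0)=0$ and $f$ is extended by $0$ on $(-\infty,0]$ and by $f(t)$ on $[t,\infty)$. Then $v$ is defined, bounded and continuous on $\R$. By \eqref{eq:law}, $v=U*(\bnu f)$, where $\bnu f=0$ on $(-\infty,0]$.

The function $\bnu f$ may be unbounded near the origin. Multiplying $v$ by $r$ removes this difficulty.

\begin{lem}\label{lem:ident}
Let $f$ be normalized. Put $w(r)=rv(r)$, and $m(r)=r\bnu(r)$ for $r>0$, $m(r)=0$ for $r\le0$. Let $h=h_1+h_2$, where
\[
h_1(r)=m(r\wedge t)f(r),\qquad h_2(r)=(\kappa*v+w)(r\wedge t).
\]
Then $h$ is bounded and has left limits, $w=R*h$ on $(-\infty,t]$, and
\begin{equation}\label{eq:hleft}
h(t-)-w(t)=t\,\nu[t,\infty)f(t)+\kappa*v(t).
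\end{equation}
\end{lem}
\begin{proof}
We have $m(r)=\int_0^r\bnu(s)\,ds-\int_{(0,r]}s\,\nu(ds)$ for $r>0$. So $m$ is right-continuous and locally of bounded variation. Since $\kappa*v$ is continuous, $h$ is bounded, has left limits and satisfies \eqref{eq:hleft}. Writing $r=(r-y)+y$ in the integral defining $v(r)$ and using \eqref{eq:conv}, we get
\[
w=U*(mf)+U*\kappa*U*(\bnu f)=U*(mf+\kappa*v).
\]
All these convolutions converge absolutely, because $U*|\bnu f|\le\|f\|$. Finally, $U=R+R*U$ gives $w=R*(mf+\kappa*v+w)$.
\end{proof}

\section{The coupled equation for an arbitrary subordinator}\label{sec:main}

In this section and the next, solutions of \eqref{eq:eq} are required to vanish at infinity locally uniformly with respect to $t\ge0$.

\begin{thm}\label{thm:main1}
Let $\phi\in\Bk_\infty$, let $M$ be a Feller process, let $u\in C_0(E)$, and let $q$ be given by \eqref{eq:q}.
\begin{itemize}
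\item[$(i)$] The function $q$ is the unique generalized solution of \eqref{eq:eq}. Every improper or classical solution is equal to $q$.
\item[$(ii)$] If $\|P_ru-u\|=O(\sqrt r)$ as $r\downarrow0$, then $q$ is a classical solution.
\item[$(iii)$] If $b>0$, then $q$ is a classical solution.
\item[$(iv)$] If $\phi\in\SB$, then $q$ is an improper solution. It is a classical solution if, in addition,
\[
\int_0^1|P_ru(x)-u(x)|\,\frac{dr}{r}<\infty\qquad\text{for every }x\in E.
\]
\end{itemize}
\end{thm}

Together with $(i)$, each of $(ii)$ and $(iv)$ contains \cite[Theorem 5.2]{ASTT}. By Lemma \ref{lem:ident}, the main task is to decide for which $g$ the operator $D$ can be applied to $R*g$.

\subsection{Regularity of the resolvent}
In this subsection $D$ is taken in the classical sense. For $W:\R\to\R$ set
\[
[W]=b\Lip(W)+\sup_{t\in\R}\int_{\R^+}|W(t)-W(t-s)|\,\nu(ds),
\]
again omitting the first term if $b=0$.

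\begin{defin}
A bounded Borel function $g:\R\to\R$ with left limits is \emph{admissible} if $W=R*g$ satisfies $[W]<\infty$ and $DW(t)=g(t-)-W(t)$ for every $t\in\R$.
\end{defin}

Admissible functions form a translation invariant vector space. By Fubini's theorem and dominated convergence, this space is closed under two further operations:
\begin{itemize}
\item series $\sum g_n$ with $\sum(\|g_n\|+[R*g_n])<\infty$, in which case $[R*\sum g_n]\le\sum[R*g_n]$;
\item integrals $\int g_z\,\mu(dz)$ against a finite signed measure, if $g_z(t)$ is jointly Borel and $\sup_z(\|g_z\|+[R*g_z])<\infty$.
\end{itemize}
Smooth bounded functions with bounded derivatives are admissible, by the resolvent equation for the L\'evy process $-S$. Step functions are admissible as well.

\begin{lem}\label{lem:step}
The function $g=\one_{[0,\infty)}$ is admissible.
\end{lem}
\begin{proof}
By \eqref{eq:sonine}, the function $U(\cdot)$ satisfies $[U]\le2$ and $DU=\one_{(0,\infty)}$. By \eqref{eq:conv}, $W(t)=R*g(t)=U(t)-\int U(t-y)R(dy)$. Hence $[W]\le4$ and $DW(t)=\one_{(0,\infty)}(t)-R[0,t)=g(t-)-W(t)$.
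\end{proof}

We now estimate the contribution of the large jumps. The trivial bound in the next lemma would be $2\nu[\rho,\infty)\|g\|$. The gain of a square root is the origin of the exponent $1/2$.

\begin{lem}\label{lem:chaos}
If $g$ is bounded and Borel, $W=R*g$, $\rho>0$ and $t\in\R$, then
\[
\int_{[\rho,\infty)}|W(t)-W(t-s)|\,\nu(ds)\le\Lambda(\rho)\|g\|,\qquad\text{where }\Lambda(\rho)=\sqrt{\pi\,\nu[\rho,\infty)} .
\]
\end{lem}
\begin{proof}
Let $\beta(s)=\one_{[\rho,\infty)}(s)\operatorname{sign}(W(t-s)-W(t))$ and
\[
\Xi_\tau=\sum_{\sigma\le\tau}\beta(S(\sigma)-S(\sigma-))-\tau\int\beta\,d\nu .
\]
Then $\E[\Xi_\tau^2]\le\tau\nu[\rho,\infty)$. The Mecke formula for the Poisson point process of the jumps of $S$ \cite[Theorem 4.1]{LPbook} gives
\[
\tau\int\beta(s)\,\E[g(t-s-S(\tau))-g(t-S(\tau))]\,\nu(ds)=\E[g(t-S(\tau))\Xi_\tau]\le\|g\|\sqrt{\tau\nu[\rho,\infty)} .
\]
Multiply by $e^{-\tau}/\tau$ and integrate over $\tau>0$.
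\end{proof}

For $r>0$ let $\cE_r$ be the space of bounded continuous real functions whose distributional Fourier transform is supported in $[-1/r,1/r]$. By Bernstein's inequality \cite[Theorem 11.1.2]{Boas}, every $g\in\cE_r$ is smooth, with $g'\in\cE_r$ and $\|g'\|\le\|g\|/r$. In particular $g$ is admissible. Define the non-increasing function
\[
\Theta(r)=\sup\{[R*g]:\ g\in\cE_r,\ \|g\|\le1\}.
\]
The next lemma shows that $\Theta(r)$ is controlled by the jumps larger than $\rho$, where $\rho$ may be much larger than $r$.

\begin{lem}\label{lem:bern}
If $0<r\le\rho$ and $\kappa(r,\rho)\le\frac14\kappa[0,\rho)$, then $\Theta(r)\le16+9\Lambda(\rho)$.
\end{lem}
\begin{proof}
Let $g\in\cE_r$ with $\|g\|\le1$. Put $W=R*g\in\cE_r$ and $A=\|W'\|$. We may assume that $A=\sup W'>0$. Fix $\delta\in(0,1/2)$ and choose $t$ with $W'(t)>(1-\delta)A$. Let $Q(s)=(W(t)-W(t-s))/s$, with $Q(0)=W'(t)$.

We have $Q\ge-A$ everywhere. Since $\|W''\|\le A/r$, we also have $Q\ge(\frac12-\delta)A$ on $[0,r]$. Therefore
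\[
\int_{[0,\rho)}Q\,d\kappa\ge\Big(\frac34\Big(\frac12-\delta\Big)-\frac14\Big)A\,\kappa[0,\rho).
\]
The left-hand side equals $DW(t)-\int_{[\rho,\infty)}(W(t)-W(t-s))\nu(ds)$. Since $DW=g-W$, Lemma \ref{lem:chaos} bounds it by $2+\Lambda(\rho)$. Letting $\delta\downarrow0$ we get $A\,\kappa[0,\rho)\le16+8\Lambda(\rho)$. To conclude, note that $[W]\le A\,\kappa[0,\rho)+\Lambda(\rho)$, again by Lemma \ref{lem:chaos}.
\end{proof}

\begin{prop}\label{prop:theta}
The function $\Theta$ has the following properties.
\begin{itemize}
\item[$(a)$] There is a constant $C$ such that $\Theta(r)\le C/\sqrt{U(r)}$ for $0<r\le1$.
\item[$(b)$] If $b>0$, then $\Theta$ is bounded.
\item[$(c)$] For every $\phi\in\Bk_\infty$ we have $\int_0^1\Theta(r)r^{-1/2}dr<\infty$.
\end{itemize}
\end{prop}
\begin{proof}
For $(a)$, apply Lemma \ref{lem:bern} with $\rho=r$ and use \eqref{eq:Unu}. For $(b)$, apply it with a fixed $\rho>0$ such that $\kappa(0,\rho)\le b/4$.

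In $(c)$ we may now assume $b=0$, so that $J>0$ on $\R^+$ and $J(0+)=0$. Let $\theta=3/4$, $\rho_0=1$, and
\[
\rho_n=\inf\{r>0:\ J(r)\ge\theta^nJ(1)\},\qquad n\ge1 .
\]
The sequence $(\rho_n)$ is positive, non-increasing and tends to $0$. Moreover $\kappa[0,\rho_n)\le\theta^nJ(1)\le J(\rho_n)$. If $\rho_{n+1}\le r<\rho_n$, then $J(r)\ge\frac34\kappa[0,\rho_n)$, so Lemma \ref{lem:bern} applies with $\rho=\rho_n$. Furthermore,
\[
\nu[\rho_n,\infty)=\nu[1,\infty)+\sum_{k=1}^n\nu[\rho_k,\rho_{k-1})\le\nu[1,\infty)+J(1)\sum_{k=1}^n\frac{\theta^{k-1}}{\rho_k}.
\]
Consequently, for all $r\in(0,1)$,
\[
\Theta(r)\le C\Big(1+\sum_{k\ge1}\theta^{k/2}\rho_k^{-1/2}\one_{(0,\rho_k)}(r)\Big).
\]
Integrating against $r^{-1/2}dr$ gives at most $2C(1+\sum_{k\ge1}\theta^{k/2})$.
\end{proof}

For a modulus $\omega$ set $\cN(\omega)=\int_{(0,1]}\Theta(r)\,d\omega(r)$.

\begin{prop}\label{prop:adm}
Let $g$ be bounded with modulus $\omega$, and suppose $\cN(\omega)<\infty$. Then $g$ is admissible and $[R*g]\le\Theta(1)\|g\|+C\cN(\omega)$, with an absolute constant $C$.
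\end{prop}
\begin{proof}
If $\omega(1)=0$, then $g$ is constant and the claim is clear. Otherwise choose $1=r_0>r_1>\dots$ with $\omega(r_j)=2^{-j}\omega(1)$. Let $\chi$ be the probability density proportional to $(\sin(y/4)/y)^4$, whose Fourier transform is supported in $[-1,1]$. Put
\[
g_j(t)=\int g(t-r_jy)\chi(y)\,dy .
\]
Then $g_j\in\cE_{r_j}$. Since $|g(t-r_jy)-g(t)|\le(1+|y|)\omega(r_j)$, we have $\|g-g_j\|\le c\,\omega(r_j)$ with $c=\int(1+|y|)\chi(y)dy$. For $j\ge1$ it follows that $g_j-g_{j-1}\in\cE_{r_j}$ and
\[
\|g_j-g_{j-1}\|\le3c\,\omega(r_j)=6c\,(\omega(r_j)-\omega(r_{j+1})).
\]
As $\Theta$ is non-increasing, $[R*(g_j-g_{j-1})]\le6c\int_{(r_{j+1},r_j]}\Theta\,d\omega$. Now sum the series $g=g_0+\sum_{j\ge1}(g_j-g_{j-1})$.
\end{proof}

\subsection{Regularity of $v$}
To apply Proposition \ref{prop:adm} to the function $h_2$ of Lemma \ref{lem:ident}, we need a modulus for $v$.

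\begin{lem}\label{lem:modv}
Let $f$ be normalized with a bounded modulus $\omega$. Then, for $r\in\R$ and $s>0$,
\[
|v(r)-v(r-s)|\le\omega(s)+\widetilde\omega(s),\qquad\text{where }\widetilde\omega(s)=\int_{\R^+}\omega(z)U(s\wedge z)\,\nu(dz).
\]
If $b>0$, or if $\omega(z)=O(\sqrt z)$ as $z\downarrow0$, then $\widetilde\omega$ is a modulus and $\cN(\widetilde\omega)<\infty$.
\end{lem}
\begin{proof}
Put $g=\bnu f$. The difference $g(y)-g(y-s)$ vanishes for $y\le0$, and for $y>0$ it equals
\[
\bnu(y)(f(y)-f(y-s))-\one_{\{y>s\}}f(y-s)\,\nu(y-s,y].
\]
Hence, for $y>0$,
\[
|g(y)-g(y-s)|\le\omega(s)\bnu(y)+\int_{\R^+}\omega(z)\one_{[s\vee z,\,s+z)}(y)\,\nu(dz).
\]
We convolve with $U$. The first term contributes at most $\omega(s)$, by \eqref{eq:law}. The interval in the second term has length $s\wedge z$, so that term contributes at most $\widetilde\omega(s)$.

If $b>0$, then $U(z)\le z/b$. So $\widetilde\omega$ is finite, and it is a modulus by dominated convergence. Since $\Theta$ is bounded, $\cN(\widetilde\omega)<\infty$.

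Suppose now that $\omega(z)\le C\sqrt z$ on $(0,1]$. By \eqref{eq:UJ},
\[
\int_{(0,1]}\omega(z)\sqrt{U(z)}\,\nu(dz)\le C\sqrt{2e}\int_{(0,1]}\frac{\kappa(dz)}{\sqrt{J(z)}}\le2C\sqrt{2eJ(1)}<\infty .
\]
Thus $\widetilde\omega$ is again a modulus. By Tonelli's theorem, Proposition \ref{prop:theta}$(a)$ and the continuity of $U$,
\[
\cN(\widetilde\omega)=\int_{\R^+}\omega(z)\int_0^{z\wedge1}\Theta(r)U(dr)\,\nu(dz)\le C'\int_{\R^+}\omega(z)\sqrt{U(z\wedge1)}\,\nu(dz)<\infty .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:classical}
Let $t>0$ and $f\in C[0,t]$. If $b>0$, or if $f$ is H\"older continuous of order $1/2$, then \eqref{eq:scalar} holds in the classical sense.
\end{prop}
\begin{proof}
We may assume that $f$ is normalized. Let $\omega$ be its modulus of continuity if $b>0$, and $\omega(r)=C\sqrt{r\wedge t}$ otherwise. By Proposition \ref{prop:theta}, $\cN(\omega)<\infty$ and $\int_0^1\Theta(r)dr<\infty$. We claim that the functions $h_1$ and $h_2$ of Lemma \ref{lem:ident} are admissible.

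For $h_1$ we write
\[
h_1(r)=\int_{(0,t]}\Big(f(z)\one_{[z,\infty)}(r)+\big(f(r\vee z)-f(z)\big)\Big)\,dm(z).
\]
As a function of $r$, the difference $f(r\vee z)-f(z)$ has modulus $\omega$. By Lemma \ref{lem:step} and Proposition \ref{prop:adm}, the integrand is admissible with bounds independent of $z$. Since $dm$ is a finite signed measure on $(0,t]$, the function $h_1$ is admissible.

For $h_2$ we use the identity
\begin{equation}\label{eq:leibniz}
w(r)-w(r-s)=r(v(r)-v(r-s))+s\,v(r-s).
\end{equation}
Together with Lemma \ref{lem:modv}, it shows that $h_2$ has modulus $(J(t)+t)(\omega(s)+\widetilde\omega(s))+s\|f\|$. The functional $\cN$ is finite on this modulus, so $h_2$ is admissible.

Since $w=R*h$ on $(-\infty,t]$, the quantity $Dw(t)$ exists in the classical sense and is given by \eqref{eq:hleft}. By \eqref{eq:leibniz} with $r=t$, $Dv(t)$ also exists in the classical sense, and $Dw(t)=t\,Dv(t)+\kappa*v(t)$. Comparing with \eqref{eq:hleft} gives \eqref{eq:scalar}.
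\end{proof}

\subsection{Data that are merely continuous}

\begin{prop}\label{prop:gen}
For every $t>0$ and $f\in C[0,t]$, the identity \eqref{eq:scalar} holds in the generalized sense.
\end{prop}
\begin{proof}
Let $f$ be normalized and write $T_\tau g(t)=\E[g(t-S(\tau))]$. By Lemma \ref{lem:ident},
\[
w(t)-e^{-\tau}T_\tau w(t)=\int_0^\tau e^{-\sigma}T_\sigma h(t)\,d\sigma .
\]
Since $S(\sigma)>0$ almost surely for $\sigma>0$, we have $T_\sigma h(t)\to h(t-)$ as $\sigma\downarrow0$. Hence $\tau^{-1}(w(t)-T_\tau w(t))\to h(t-)-w(t)$. On the other hand, \eqref{eq:leibniz} and the last identity in \eqref{eq:conv} give
\[
w(t)-T_\tau w(t)=t\,(v(t)-T_\tau v(t))+\tau\,T_\tau(\kappa*v)(t).
\]
Divide by $\tau$, let $\tau\downarrow0$, and use \eqref{eq:hleft} and the continuity of $\kappa*v$.
\end{proof}

\begin{prop}\label{prop:special}
Let $\phi\in\SB$, $t>0$ and $f\in C[0,t]$. Then \eqref{eq:scalar} holds in the improper sense. It holds in the classical sense if $\int_0^t|f(t-y)-f(t)|\,dy/y<\infty$.
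\end{prop}
\begin{proof}
Extend $u^\phi$ by zero on $(-\infty,0]$. By \eqref{eq:law}, for all $s\ge0$,
\begin{equation}\label{eq:vspecial}
v(t-s)=\int_0^t\bnu(t-y)f(t-y)u^\phi(y-s)\,dy .
\end{equation}
For $\varepsilon\in(0,t)$ define the locally integrable function $k_\varepsilon(y)=\int_{(\varepsilon,\infty)}(u^\phi(y)-u^\phi(y-s))\nu(ds)$. Its primitive is
\[
K_\varepsilon(y)=\int_{(\varepsilon,\infty)}(U(y)-U(y-s))\nu(ds).
\]
On $[0,\varepsilon]$ this equals $\bnu(\varepsilon)U(y)$. On $[\varepsilon,\infty)$ it equals $1-\int_{(0,\varepsilon]}(U(y)-U(y-s))\nu(ds)$, by \eqref{eq:sonine}. Since $U$ is concave on $\R_0^+$, both expressions are non-decreasing in $y$. Hence $k_\varepsilon\ge0$ almost everywhere. Moreover $K_\varepsilon(y)\to1$ as $\varepsilon\downarrow0$, for every $y>0$.

By \eqref{eq:vspecial} and Fubini's theorem,
\[
\int_{(\varepsilon,\infty)}(v(t)-v(t-s))\nu(ds)=\int_0^tf(t-y)\,\mu_\varepsilon(dy),\qquad\mu_\varepsilon(dy)=\bnu(t-y)k_\varepsilon(y)\,dy .
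\]
Taking $f\equiv1$ shows that the positive measure $\mu_\varepsilon$ has total mass $\nu[t,\infty)$ on $(0,t)$. For $\delta\in(0,t)$ we have $\mu_\varepsilon(0,\delta)\ge\nu[t,\infty)K_\varepsilon(\delta)\to\nu[t,\infty)$. So $\mu_\varepsilon$ converges weakly to $\nu[t,\infty)\delta_0$, which proves the first claim.

For the second claim we subtract a constant so that $f(t)=0$. For $y>0$, monotonicity of $u^\phi$ gives
\[
|u^\phi(y)-u^\phi(y-s)|=2u^\phi(y)\one_{\{s\ge y\}}-(u^\phi(y)-u^\phi(y-s)).
\]
For almost every $y$, the integral of this over $s>\varepsilon$ against $\nu$ is at most $2u^\phi(y)\nu[y,\infty)-k_\varepsilon(y)$. That is at most $2/y$, by \eqref{eq:Unu} and the bound $yu^\phi(y)\le U(y)$. Letting $\varepsilon\downarrow0$ and using \eqref{eq:vspecial}, we obtain
\[
\int_{\R^+}|v(t)-v(t-s)|\,\nu(ds)\le2\int_0^t\bnu(t-y)|f(t-y)|\,\frac{dy}{y}<\infty .\qedhere
\]
\end{proof}

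\subsection{Proof of Theorem \ref{thm:main1}}\label{sec:proof}
\begin{proof}
We saw in Section \ref{sec:under} that $q$ is continuous, that it vanishes at infinity locally uniformly in time, and that the equation at $(t,x)$ is \eqref{eq:scalar} with $f(r)=P_{t-r}u(x)$. This function satisfies $|f(r)-f(r')|\le\|P_{|r-r'|}u-u\|$. Thus $(ii)$ and $(iii)$ follow from Proposition \ref{prop:classical}, and $(iv)$ follows from Proposition \ref{prop:special}. Proposition \ref{prop:gen} shows that $q$ is a generalized solution. It is the only one, by Proposition \ref{prop:max} with $\psi\equiv1$ and $c=0$.

Finally, let $F$ be an improper solution. Choose $u_n\in{\sf Dom}(G)$ converging uniformly to $u$. By $(ii)$, the corresponding functions $q_n$ are classical, hence improper, solutions. Proposition \ref{prop:max} gives $|F(t,x)-q_n(t,x)|\le e^t\|u-u_n\|$. Since $q_n\to q$ uniformly, $F=q$.
\end{proof}

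\section{Optimality of the conditions on the initial datum}\label{sec:sharp}

Both counterexamples use uniform motion on the circle: $E=\R/\Z$ and $P_ru(x)=u(x+r)$.

\begin{thm}\label{thm:main2}
For uniform motion on the circle the following statements hold.
\begin{itemize}
\item[$(i)$] Let $\omega$ be a concave modulus with $\limsup_{r\downarrow0}\omega(r)/\sqrt r=\infty$. Then there are $\phi\in\Bk_0$ and $u\in C(E)$, with $\|P_ru-u\|\le\omega(r)$ for all $r\ge0$, such that \eqref{eq:eq} has no improper solution, and hence no classical solution.
\item[$(ii)$] For every $\phi\in\Bk_0$ there is $u\in C(E)$ such that \eqref{eq:eq} has no classical solution.
\end{itemize}
\end{thm}

\begin{rmk}
Combined with Theorem \ref{thm:main1}, this gives two characterizations. First, for a concave modulus $\omega$, the bound $\|P_ru-u\|\le\omega(r)$ guarantees a classical solution for all $\phi\in\Bk_\infty$ and all Feller processes if and only if $\omega(r)=O(\sqrt r)$. Second, a given $\phi\in\Bk_\infty$ admits classical solutions for all Feller processes and all $u\in C_0(E)$ if and only if $b>0$. The first threshold is uniform in $\phi$. An individual exponent may allow rougher data, as Theorem \ref{thm:main1}$(iv)$ shows.
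\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main2}$(i)$]
We build a subordinator that resonates with a lacunary sequence of frequencies $k_n$, in the sense that $k_nS$ stays close to the integers.

\emph{Step 1: the construction.} Given integers $l_n\ge2$ such that $l_n^2$ divides $l_{n+1}$, put $d_0=1$ and, for $n\ge1$,
\[
k_n=l_n^2,\qquad a_n=\frac{l_n-1}{l_n^3},\qquad d_n=\frac{d_{n-1}}{l_n},\qquad N_n=d_{n-1}k_n,\qquad c_n=\frac{\omega(1/k_n)}{2^{n+1}\pi}.
\]
The quantity $l\,\omega(l^{-2})$ is unbounded along the multiples $l$ of any fixed integer. Indeed, if $r$ is small and $l$ is the largest such multiple not exceeding $r^{-1/2}$, then $l\,\omega(l^{-2})\ge\omega(r)/(2\sqrt r)$. We can therefore choose the $l_n$ recursively so that
\begin{equation}\label{eq:choice}
c_nd_{n-1}l_n\ge n+\pi\sum_{j<n}c_jk_j .
\end{equation}
The sequence $(a_n)$ decreases strictly to $0$, the sequence $(N_n)$ increases, and $N_na_n=d_{n-1}-d_n$. Hence $\nu=\sum N_n\delta_{a_n}$ is an infinite measure with $\int s\,\nu(ds)=1$, and it defines a function $\phi\in\Bk_0$. Also,
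\begin{equation}\label{eq:integer}
k_na_j\in\Z\quad\text{for }j<n,\qquad k_na_n=1-1/l_n .
\end{equation}
Write ${\rm e}(y)=e^{2\pi iy}$ and let $u(x)=\operatorname{Re}\sum c_n{\rm e}(k_nx)$. By concavity,
\[
\|P_ru-u\|\le\sum_n2^{-n}\omega(1/k_n)\min\{1,k_nr\}\le\omega(r).
\]
The function in \eqref{eq:q} is $q(t,x)=\operatorname{Re}\sum c_nz_n(t){\rm e}(k_nx)$, where $z_n(t)=\E[{\rm e}(k_nH(t))]$.

\emph{Step 2: $z_n\to1$ locally uniformly.} Write $S=\sum a_j\Pi_j$, with independent Poisson processes $\Pi_j$ of rates $N_j$. By \eqref{eq:integer}, $k_nS$ is congruent modulo $1$ to the L\'evy process
\[
Y_n=-\frac{\Pi_n}{l_n}+k_n\sum_{j>n}a_j\Pi_j .
\]
Its mean per unit time is $-N_n/l_n+k_nd_n=0$. Since $a_{n+1}\le k_n^{-2}$, its variance per unit time is at most $N_n/l_n^2+k_n^2a_{n+1}d_n\le2d_{n-1}$. Doob's inequality at the stopping time $L(t)$ gives
\[
|z_n(t)-1|\le2\pi\,\E\Big[\sup_{\tau\le L(t)}|Y_n(\tau)|\Big]\le4\pi\sqrt{2d_{n-1}U(t)}\longrightarrow0 .
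\]

\emph{Step 3: divergence.} Suppose that an improper solution exists. It equals $q$, by Theorem \ref{thm:main1}$(i)$. The contribution of the atom $a_n$ to the integral at $(t,x)\in[1,2]\times E$ is
\[
Z_n(t,x)=N_n\big(q(t,x)-q(t-a_n,x+a_n)\big).
\]
It must tend to $0$ at every such point. The functions $Z_n$ are continuous. By Baire's theorem they are uniformly bounded on some product $I\times A$ of a non-degenerate interval and a non-degenerate arc.

Let $\overline z_j$ be the average of $z_j$ over $I$. Replacing $t-a_n$ by $t$ changes $\int_IZ_n(t,x)\,dt$ by at most $2N_na_n\|u\|\le2\|u\|$. By \eqref{eq:integer}, the frequencies $k_j$ with $j>n$ then cancel. So, uniformly in $n$ and $x$,
\[
\frac1{|I|}\int_IZ_n(t,x)\,dt=\operatorname{Re}\sum_{j\le n}c_jN_n\big(1-{\rm e}(k_ja_n)\big)\,\overline z_j\,{\rm e}(k_jx)+O(1).
\]
For $j<n$, the $j$-th term has absolute value at most $2\pi c_jk_jN_na_n\le2\pi c_jk_j$. For $j=n$ we have
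\[
N_n|1-{\rm e}(k_na_n)|=2N_n\sin(\pi/l_n)\ge4d_{n-1}l_n .
\]
If $n$ is large, then $|\overline z_n|\ge1/2$ by Step 2, and $A$ contains a full period of ${\rm e}(k_n\,\cdot)$. Hence some $x\in A$ makes the $n$-th term real and at least $2c_nd_{n-1}l_n$. By \eqref{eq:choice}, the average at this $x$ is at least $2n-O(1)$. This contradicts the uniform bound on $I\times A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}$(ii)$]
Suppose that a classical solution exists for every $u$. It equals $q$, by Theorem \ref{thm:main1}$(i)$. Fix $t\in(0,1)$ with $c=\nu[t,\infty)>0$. Every $f\in C[0,t]$ has the form $f(r)=P_{t-r}u(0)$ with $u\in C(E)$. Hence $\Gamma f(s)=v_f(t)-v_f(t-s)$ belongs to $L^1(\nu)$ and has integral $cf(t)$. The operators $f\mapsto\one_{(\varepsilon,\infty)}\Gamma f$ are bounded from $C[0,t]$ to $L^1(\nu)$. By the uniform boundedness principle, so is $\Gamma$.

Let $f_n(r)=(1-n(t-r))_+$. Then $\|\Gamma f_n\|_{L^1(\nu)}\ge c$. For $0<r\le t$ we have $r-H(r)<t$ almost surely, so $\Gamma f_n\to0$ pointwise. For any $\xi\in L^1(\nu)$, dominated convergence gives
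\[
\|\xi\pm\Gamma f_n\|_{L^1(\nu)}-\|\Gamma f_n\|_{L^1(\nu)}\longrightarrow\|\xi\|_{L^1(\nu)} .
\]
We can thus choose $n_1<n_2<\dots$ so that $g_p=\sum_{j=1}^p(-1)^{j-1}f_{n_j}$ satisfies $\|\Gamma g_p\|_{L^1(\nu)}\ge pc/2$ for every $p$. However $0\le g_p\le1$, because $(f_n)$ is non-increasing with values in $[0,1]$. This contradicts the boundedness of $\Gamma$.
\end{proof}

\section{Option pricing with the undershooting of an arbitrary subordinator}\label{sec:BS}

Let now $E=\R^+$, $G=\frac12x^2\partial_x^2$ and $P_ru(x)=\E[u(xe^{B(r)-r/2})]$, where $B$ is a standard Brownian motion. As in \cite{ASTT}, let $\mathcal C_{0,{\rm loc}}(\R_0^+)$ be the class of continuous functions $F$ on $\R_0^+\times\R^+$ such that, for each $T>0$, there are constants $C_T,\beta_T>0$ with $|F(t,x)|\le C_Te^{\beta_T|\log x|}$ for $t\le T$.

For $u(x)=(x-K)_+$ and a stable subordinator, $q(t,x)=\E[P_{H(t)}u(x)]$ is the price of a call option at zero age in the model of \cite[Section 6]{ASTT}. The restriction $\alpha>1/2$ appears there because the proof differentiates $q$ twice in $x$, which is impossible at the strike if $\alpha\le1/2$. Our argument does not need these derivatives.

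\begin{thm}\label{thm:BS}
Let $\phi\in\Bk_\infty$ and let $u:\R^+\to\R$ be Lipschitz continuous. Then $q(t,x)=\E[P_{H(t)}u(x)]$ is the unique classical solution of \eqref{eq:eq} in $\mathcal C_{0,{\rm loc}}(\R_0^+)$. In particular, for every $\alpha\in(0,1)$, the problem
\[
\Big(\partial_t-\frac{x^2}{2}\partial_x^2\Big)^\alpha q(t,x)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}(x-K)_+,\qquad q(0,x)=(x-K)_+,
\]
has exactly one classical solution in this class.
\end{thm}
\begin{proof}
We have $|P_ru(x)|\le C(1+x)$ and $|P_ru(x)-P_ru(y)|\le\Lip(u)|x-y|$. By independence of the increments of $B$,
\[
|P_{r+s}u(x)-P_ru(x)|\le\Lip(u)\,x\,\E\big|e^{B(s)-s/2}-1\big|\le\Lip(u)\,x\sqrt{e^s-1}.
\]
Since $H$ is almost surely continuous at each fixed time, $q\in\mathcal C_{0,{\rm loc}}(\R_0^+)$. The reduction to \eqref{eq:scalar} applies without change, and $f(r)=P_{t-r}u(x)$ is H\"older continuous of order $1/2$ on $[0,t]$. By Proposition \ref{prop:classical}, $q$ is a classical solution.

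Let $F$ be the difference of two solutions and fix $T>0$. Take $\beta>\beta_T$ and $\psi(x)=x^\beta+x^{-\beta}$. Then $P_s\psi\le e^{\beta(\beta+1)s/2}\psi$, and $F/\psi$ tends to zero as $x\to0$ and as $x\to\infty$, uniformly for $t\le T$. Proposition \ref{prop:max} gives $F=0$ on $[0,T]\times\R^+$.
\end{proof}

This extends the existence and uniqueness part of \cite[Theorem 6.11]{ASTT}. We do not consider the renewal formula for positive ages, which is the other part of that theorem.

\appendix
\section{Special Bernstein functions and atoms}

\begin{lem}\label{lem:atoms}
If $\phi\in\SB$, then $\nu$ has no atoms.
\end{lem}
\begin{proof}
Fix $t,\eta>0$ and let $\Delta(r)=U(r+\eta)-U(r)$. Subtracting \eqref{eq:sonine} at $t$ from \eqref{eq:sonine} at $t+\eta$ gives $\int(\Delta(t)-\Delta(t-s))\nu(ds)=0$. The integrand is non-positive for $s<t$, by concavity of $U$. It equals $\Delta(t)-U(\eta)$ for $s=t$, and it is at most $\Delta(t)$ for $s>t$. Hence
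\[
\nu(\{t\})\,U(\eta)\le\nu[t,\infty)\Delta(t)\le\nu[t,\infty)\,u^\phi(t)\,\eta .
\]
By \eqref{eq:law}, $\int_0^\eta\bnu(\eta-y)u^\phi(y)\,dy=1$ for all $\eta>0$, which forces $u^\phi(0+)=\infty$. Thus $U(\eta)/\eta\to\infty$ as $\eta\downarrow0$, and $\nu(\{t\})=0$.
\end{proof}

\end{document}
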